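# Propelinear extended perfect codes by Hamming's argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borges, Mogilnykh, Rifà and Solov'eva proved that there are at least $\frac{1}{8n^2\sqrt3}e^{\pi\sqrt{2n/3}}(1+o(1))$ nonequivalent propelinear extended perfect binary codes of length $4n$. Krotov and Potapov gave a simpler proof of the larger bound $2^{2n^2-O(n\log n)}$. We prove the larger bound from the definitions, without Vasil'ev's theorem and without verifying a group law. We use a syndrome map with one quadratic check. A single property of this map, that the unit vectors take each odd syndrome once, makes the code perfect and makes the group action regular. We also give short proofs that Potapov's codes are propelinear, have small rank and have normalized structures.

## 1. Known results and what is new

The isometries of $\mathbb F_2^N$ are the $2^NN!$ maps $x\mapsto a+\pi x$, where $\pi$ permutes the coordinates. Two codes are *equivalent* if an isometry maps one onto the other. All our codes contain $0$. The *rank* of a code is the dimension of its span.

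A code $C$ is *extended perfect* if its words have even weight and every word of odd weight has exactly one neighbour in $C$. It is *propelinear* if some group of isometries acts regularly on it. Write the element of this group that takes $0$ to $a\in C$ as $x\mapsto a+\pi_ax$. This gives the usual conditions
$$a+\pi_aC=C,\qquad \pi_{a+\pi_ab}=\pi_a\pi_b\qquad(a,b\in C).$$
The structure is *normalized* if $\pi_{a+c}=\pi_a$ whenever $a\in C$ and $c+C=C$.

**Previous work.** Throughout, $n\ge2$ is a power of two and $N=4n$.

- Potapov [6] used Phelps's construction [5] to obtain at least
$$\frac{1}{8n^2\sqrt3}\,e^{\pi\sqrt{2n/3}}(1+o(1))\tag{$*$}$$
nonequivalent transitive extended perfect codes of length $N$. We recall these codes in Section 4.
- Borges, Mogilnykh, Rifà and Solov'eva [1] proved the lower bound $(*)$ for propelinear codes, by showing that Potapov's codes are propelinear. They also showed that each of these codes has a normalized structure. The nonlinear ones have rank one more than the extended Hamming code.
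- Krotov and Potapov [2] proved that Vasil'ev codes [7] with a linear base code and a quadratic switching function are propelinear. Extending these codes gives $2^{N^2/8-O(N\log N)}$ equivalence classes. This is the best bound, and the simplest earlier proof of $(*)$, that I know. As noted in [4], their codes generalize Potapov's.

We prove the following.

**Theorem 1.** *Let $d=2n-\log_2n-2$. There is a family of $2^{d(d+1)/2}$ distinct binary codes of length $N=4n$ with these properties.*

*(a) Every member is extended perfect and propelinear. Hence the number of nonequivalent propelinear extended perfect codes of length $N$ is at least*
$$\frac{2^{d(d+1)/2}}{2^N\,N!}=2^{\,2n^2-O(n\log n)},$$
*which exceeds $(*)$ for all large $n$.*

*(b) Every member has a normalized propelinear structure. Every nonlinear member has rank $N-\log_2N$, one more than the extended Hamming code.*

*(c) Up to the labelling of coordinates, every one of Potapov's codes is a member.*

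The linear members are extended Hamming codes, so they account for only one equivalence class. Section 5 also reproves the general theorem [1, Theorem 13] on Phelps codes, although Theorem 1 does not need it.

**What is new.** The contribution is the proof. The family, the bound in (a), and the idea of cancelling the cross term of a quadratic form by swapping coordinates all come from [2].

The proof in [2] has three separate parts. It quotes the Vasil'ev–Schönheim theorem for perfectness. It computes an automorphism for each codeword (Lemmas 4 and 5 there). It then proves that these automorphisms are closed under composition (Lemmas 2 and 6 and a final calculation). The proof in [1] checks composition laws three times (Propositions 8 and 12 and Theorem 13).

We work with a syndrome map on the whole space instead of with the code. Only one computation remains, identity (3) below, and the first and third parts of [2] are no longer needed. Perfectness is ordinary syndrome decoding. The group is defined as the stabilizer of the syndrome map, so it is automatically closed under composition. It is regular because different unit vectors have different syndromes.

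This last step is the familiar fact that deck transformations of a connected covering act freely. A related trivial-stabilizer argument for MDS codes appears in [3].

Parts (b) and (c) are not proved in [2]. Their short proofs replace the induction on quasigroups, the computation of kernels and the parity cases of [1]. Part (b) also extends the normalization theorem of [1] from Potapov's codes to the whole family.

## 2. Proof of Theorem 1(a)

Let $V=\mathbb F_2^r$, where $2^r=2n$. Index the $N$ coordinates by $(v,t)\in V\times\mathbb F_2$, and call $(v,0),(v,1)$ the *pair* $v$. For a word $x$, define $\bar x\in\mathbb F_2^V$ by $\bar x_v=x_{v,0}+x_{v,1}$.

Take any quadratic form $q(z)=z^{\mathsf T}Bz$ on $\mathbb F_2^V$, and put $A=B+B^{\mathsf T}$. Define the *syndrome* of $x$ and the code $C_q$ by
$$s(x)=\Big(\sum_v\bar x_v,\ \ \sum_v\bar x_v\,v,\ \ \sum_v x_{v,1}+q(\bar x)\Big)\in\mathbb F_2\times V\times\mathbb F_2,\qquad C_q=s^{-1}(0).\tag{1}$$
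The first entry of $s(x)$ is the parity of the weight of $x$. Call a syndrome *odd* if this entry is $1$. The unit vector at $(v,t)$ has syndrome $(1,v,t+B_{vv})$, so
$$\text{the unit vectors take each odd syndrome exactly once.}\tag{2}$$

For any word $a$, let $\pi_a$ swap the two coordinates of each pair $v$ with $(A\bar a)_v=1$. Put $g_a(x)=a+\pi_ax$. Then
$$s(g_a(x))=s(a)+s(x)\qquad\text{for all words }a,x.\tag{3}$$
Indeed, the swaps do not change $\bar x$, and they add $(A\bar a)\cdot\bar x$ to $\sum_vx_{v,1}$. This cancels the cross term in $q(\bar a+\bar x)=q(\bar a)+q(\bar x)+(A\bar a)\cdot\bar x$.

**$C_q$ is extended perfect.** Its words have even weight. The neighbours of an odd-weight word $a$ are the words $g_a(e)$, where $e$ is a unit vector. By (3) their syndromes are $s(a)+s(e)$, and by (2) exactly one of these is $0$.

**$C_q$ is propelinear.** Let $G$ be the group of all isometries $g$ with $s\circ g=s$. It preserves $C_q$. By (3) it contains $g_a$ for each $a\in C_q$, so it is transitive on $C_q$. An element of $G$ that fixes $0$ permutes the unit vectors. By (2) it fixes each of them, so it is the identity. Thus $G$ is regular on $C_q$.

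**Counting.** The first two entries of $s(x)$ vanish exactly when $\bar x$ lies in the extended Hamming code
$$H=\Big\{z\in\mathbb F_2^V:\ \sum_vz_v=0,\ \ \sum_vz_v\,v=0\Big\},$$
which has dimension $2^r-r-1=d$. Flipping both bits of one pair keeps $\bar x$ and changes $\sum_vx_{v,1}$. So for each $z\in H$, exactly half of the words with $\bar x=z$ lie in $C_q$, namely those with $\sum_vx_{v,1}=q(z)$.

Hence $C_q$ and $q|_H$ determine each other. There are $2^{d(d+1)/2}$ quadratic forms on $H$, and an equivalence class contains at most $2^NN!$ codes. ∎

This completes the proof of the lower bound.

## 3. Proof of Theorem 1(b)

Let $I\subset V$ be an information set of $H$, for example the vectors of weight at least two. On $H$, the coordinates in $I$ are arbitrary and the others are linear functions of them. Since $C_q$ depends only on $q|_H$, we may eliminate the other variables from $q$. Then $A\bar a$ is supported on $I$ for every word $a$.

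The structure found in Section 2 assigns $\pi_a$ to the codeword $a$. Suppose $c+C_q=C_q$. For each $x\in C_q$, the words $c$, $x$ and $c+x$ are codewords. Adding the last entries of their syndromes gives $(A\bar c)\cdot\bar x=0$. As $x$ runs through $C_q$, the restriction of $\bar x$ to $I$ takes every value, so $A\bar c=0$. Therefore $\pi_{a+c}=\pi_a$, and the structure is normalized.

Finally, $C_q$ is exactly half of the linear space $\{x:\bar x\in H\}$, so it is either linear or spans this space. The space has dimension $2n+d=N-\log_2N$. ∎

## 4. Potapov's codes and the proof of Theorem 1(c)

Identify $E=\{0,1,2,3\}$ with $\mathbb F_2^2$ by $\alpha+2\beta\leftrightarrow(\alpha,\beta)$. Write $\oplus$ for vector addition and $*$ for addition modulo $4$. In [1] the operation $\oplus$ is defined through the Gray map. It is the same operation, because $E$ has only one Klein group law with identity $0$.

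An *MDS code* here is a set $M\subset E^n$ in which any choice of values in any $n-1$ positions extends to exactly one word. Split $x\in\mathbb F_2^{4n}$ into $n$ blocks $(x_{j,b})_{b\in E}$, and define $h(x)\in\mathbb F_2^n$ and $y(x)\in E^n$ by
$$h_j=\sum_{b\in E}x_{j,b},\qquad y_j=\bigoplus_{b\in E}x_{j,b}\,b .$$
Let $H'$ be an extended Hamming code of length $n$. The *Phelps code* of $M$ is
$$P(M)=\{x:\ h(x)\in H',\ y(x)\in M\}.$$
This is the construction used in [1], whose set $C_a^r$ consists of the blocks with $h_j=r$ and $y_j=a$.

*Potapov's codes* are the codes $P(M)$ in which $M$ is given by an equation
$$y_n=(y_1\oplus\dots\oplus y_{i_1})*(y_{i_1+1}\oplus\dots\oplus y_{i_2})*\dots*(y_{i_{m-2}+1}\oplus\dots\oplus y_{n-1}).\tag{4}$$

*Proof of Theorem 1(c).* The operations $*$ and $\oplus$ differ only by a carry, which is quadratic:
$$(\alpha,\beta)*(\alpha',\beta')=(\alpha+\alpha',\ \beta+\beta'+\alpha\alpha').$$
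So, with $y_j=(\alpha_j,\beta_j)$, equation (4) says
$$\sum_j\alpha_j=0,\qquad \sum_j\beta_j+q(\alpha)=0,$$
where $q(\alpha)$ is the sum of $\alpha_j\alpha_k$ over all $j<k<n$ in different brackets.

Relabel the blocks by $u\in U=\mathbb F_2^{r-1}$, so that $H'$ has the checks $\sum h_u=0$ and $\sum h_uu=0$. Put $V=U\times\mathbb F_2$, and give the bit $b=(i,t)$ of block $u$ the label $((u,i),t)$. Then
$$h_u=\bar x_{(u,0)}+\bar x_{(u,1)},\qquad \alpha_u=\bar x_{(u,1)},\qquad \beta_u=x_{(u,0),1}+x_{(u,1),1}.$$
Thus $q(\alpha)$ is a quadratic form in $\bar x$, and (1) becomes
$$s(x)=\Big(\sum h_u,\ \ \sum h_uu,\ \ \sum\alpha_u,\ \ \sum\beta_u+q(\alpha)\Big).$$
The first two entries vanish exactly when $h\in H'$, and the last two vanish exactly when $y\in M$. Hence $P(M)=C_q$. ∎

## 5. The general theorem on Phelps codes

An *isotopy* of $E^n$ is a tuple $\sigma=(\sigma_1,\dots,\sigma_n)$ of permutations of $E$, acting coordinatewise. An MDS code $M\ni0$ is *isotopic propelinear* if some group $R$ of isotopies acts regularly on it.

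**Theorem 2** ([1, Theorem 13]). *If $M$ is isotopic propelinear, then $P(M)$ is a propelinear extended perfect code.*

*Proof.* The weights of $x$ and $h(x)$ have the same parity, so all codewords have even weight. Flipping the bit $(j,b)$ flips $h_j$ and replaces $y_j$ by $y_j\oplus b$. If $x$ has odd weight, exactly one $j$ brings $h$ into $H'$, and then exactly one $b$ brings $y$ into $M$. So $P(M)$ is extended perfect.

There are $4\cdot6=4!$ affine permutations of $E=\mathbb F_2^2$, so every permutation of $E$ is affine. Hence every isotopy is uniquely of the form $y\mapsto c\oplus Ly$, with $c\in E^n$ and $L\in GL_2(\mathbb F_2)^n$.

Let $\rho_L$ move each bit $(j,b)$ to $(j,L_jb)$. The isometries $x\mapsto a+\rho_Lx$, over all $a$ and $L$, form a group $W$. Through the linear surjection $x\mapsto(h(x),y(x))$, this group acts on $\mathbb F_2^n\times E^n$ by
$$(h,y)\longmapsto\big(h(a)+h,\ \ y(a)\oplus Ly\big).$$
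Let $G\le W$ be the preimage of the group $H'\times R$, where $H'$ acts by translations.

An element of $G$ can take $0$ to $a$ only if $h(a)\in H'$ and $y(a)\in M$, that is, only if $a\in P(M)$. For each such $a$, exactly one element of $R$ takes $0$ to $y(a)$, so exactly one $L$ gives an element of $G$. Thus $P(M)$ is a regular orbit of $G$. ∎

## 6. A remark on other fields

The simplification in Section 2 does not come from restricting [2] to the binary case. Let $F$ be any finite field and $Q$ the check matrix of a Hamming code over $F$, with columns indexed by $v$. Use coordinates $x_{v,t}$ for $t\in F$, and one more coordinate $x_\infty$. Put $\bar x_v=\sum_tx_{v,t}$ and
$$s(x)=\Big(Q\bar x,\ \ x_\infty+\sum_{v,t}t\,x_{v,t}+q(\bar x)\Big).$$
The words of weight one take each nonzero syndrome exactly once. Identity (3) holds when $\pi_a$ moves $(v,t)$ to $(v,\,t-(A\bar a)_v)$. The same two arguments then show that $s^{-1}(0)$ is $1$-perfect and propelinear.

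## References

Statement numbers refer to the arXiv versions.

[1] J. Borges, I. Yu. Mogilnykh, J. Rifà, F. I. Solov'eva, On the number of nonequivalent propelinear extended perfect codes, *Electron. J. Combin.* 20(2) (2013), P37. arXiv:1303.0680.

[2] D. S. Krotov, V. N. Potapov, Propelinear 1-perfect codes from quadratic functions, *IEEE Trans. Inform. Theory* 60(4) (2014), 2065–2068. arXiv:1301.0014.

[3] D. S. Krotov, V. N. Potapov, Constructions of transitive latin hypercubes, *European J. Combin.* 54 (2016), 51–64. arXiv:1303.0004.

[4] I. Yu. Mogilnykh, F. I. Solov'eva, A concatenation construction for propelinear perfect codes from regular subgroups of GA(r,2), arXiv:1905.10005 (2019).

[5] K. T. Phelps, A general product construction for error correcting codes, *SIAM J. Algebraic Discrete Methods* 5 (1984), 224–228.

[6] V. N. Potapov, A lower bound for the number of transitive perfect codes, *J. Appl. Ind. Math.* 1 (2007), 373–379.

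[7] Yu. L. Vasil'ev, On nongroup close-packed codes (in Russian), *Problemy Kibernetiki* 8 (1962), 337–339.
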